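\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\title{\bf Barenblatt asymptotics in several dimensions for a general porous medium equation with nonlocal pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behaviour of nonnegative solutions of $u_t=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u)$ in $\RN$ for all $m\ge2$, $0<s<1$ and $N\ge2$. The initial datum is any finite measure, with no condition of symmetry or decay. Every solution obtained by vanishing viscosity converges in $L^1$ to the self-similar Barenblatt solution of the same mass, which is the only such solution starting from a Dirac mass. For $m>2$ this was known only in one dimension. For compactly supported data we obtain an algebraic rate and the asymptotic shape of the support. The equation has no comparison principle, but we show that Barenblatt solutions are upper barriers, and that a barrier carrying too much mass can be lowered.
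\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the large-time behaviour of the nonlocal diffusion problem
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\partial_tu=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u)&\text{in }\RN\times(0,\infty),\\[1mm]
u(\cdot,0)=\mu&\text{in }\RN,
\end{array}\right.
\end{equation}
where $m\ge2$, $0<s<1$, $N\ge2$, and $\mu$ is a nonnegative measure of finite mass $M>0$. The density $u\ge0$ moves with mobility $u^{m-1}$ down the gradient of the pressure $p[u]=(-\Delta)^{-s}u$. Equations of this kind arise from particle systems with long range interactions \cite{GL} and from dislocation dynamics \cite{BKM}.

We prove that solutions approach a self-similar solution determined by their mass, as they do for the classical Porous Medium Equation \cite{VazBook}.

For $m=2$ this is a theorem of Caffarelli and V\'azquez \cite{CV1,CV2}, under decay assumptions on the data. Their proof uses an entropy in self-similar variables. The profile is then explicit \cite{BIK}, and a rate of convergence for $N=1$ was obtained in \cite{CHSV}. For general $m>1$, Stan, del Teso and V\'azquez constructed solutions and proved finite propagation when $m\ge2$, first for $m<3$ in \cite{STV16} and then for all $m$ and for measure data in \cite{STV19}. They settled the asymptotic behaviour for $N=1$ in \cite{STV18}, where the primitive of $u$ satisfies a comparison principle. In several dimensions they left it open \cite[Section 1]{STV19}, and the case $m>2$, $N>1$ is singled out in \cite[Section 3.3]{STV18}. In that case there is no integrated equation, no known Lyapunov functional in self-similar variables, and no uniqueness theory. Recently del Teso, G\'omez-Castro and Jakobsen \cite{dTGJ} have explored it numerically, and have also illustrated the failure of comparison.

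The main step is to show that comparison survives when the upper function is a Barenblatt solution. Throughout the paper we write
\[
n=m-1\ge1,\qquad \sigma=1-s,\qquad \beta=\frac1{Nn+2\sigma}.
\]
If $u\le W$ and the two functions touch at $x$, then formally
\begin{gather*}
\nabla\cdot(W^n\nabla p[W])(x)-\nabla\cdot(u^n\nabla p[u])(x)=\int k(x,y)(W-u)(y)\,dy,\\
k(x,y)=c_0\,\frac{2\sigma W^n(x)+\nabla W^n(x)\cdot(y-x)}{|x-y|^{N+2\sigma}}.
\end{gather*}
This kernel changes sign, but only the points $y$ in the support of $W$ matter. We prove that the self-similar profile $F$ is flat enough for $k$ to be positive there, because $F^n/(1-|x|^2)^\sigma$ is radially nondecreasing. The integral is then bounded below in terms of the excess mass $\int W-M$. This gain lets us lower the barrier until its mass is $M$, which determines $u$.

A second contribution is a stable $L^1$ version of this argument. It is needed because solutions are not known to be continuous, the profile may jump at the free boundary, and general data lie below no compactly supported barrier. We average an $L^1$ inequality over a family of barriers built from profiles with a slightly smaller exponent. The result is a linear Gronwall inequality which is uniform in the viscosity.

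Several of the ideas have precedents. Barriers that work for \eqref{model} without a comparison principle are the \emph{true supersolutions} of \cite{CV1}, also used in \cite{STV16} to prove finite propagation. Sliding along the Barenblatt family is classical for the local equation \cite[Chapter 18]{VazBook}. In the Newtonian case $s=1$, $m=2$, Bertozzi, Laurent and L\'eger \cite{BLL} proved convergence to the circular patch by estimating the velocity at the edge of a ball containing the support; this is the closest antecedent of our gain of mass. For $s=1$ and $m>2$, radial solutions are studied in \cite{CGV}. The averaging of barriers is in the spirit of Kru\v zkov \cite{Kr}. Finally, it was suggested in \cite[Section 3.3]{STV18} that the profiles for $m>2$ be approached through an equation with a maximum principle. We follow that suggestion, with a different equation.

We do not treat the range $1<m<2$, and we do not prove uniqueness for general data. See Section \ref{sec:comments}.

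\section{Precise statement of the main results}

We work with solutions obtained by vanishing viscosity.

\begin{defn}\label{def}
A \emph{viscous solution} of mass $M$ is a bounded function $u\ge0$ in $L^2_{\rm loc}([0,\infty);H^1(\RN))$, with $\int u(t)\,dx=M$ for all $t\ge0$, which solves
\[
u_t=\delta\Delta u+\nabla\cdot(u^{n}\nabla p[u])\tag{$P_\delta$}
\]
in the sense of distributions for some $\delta>0$. An \emph{approximating sequence} for $\mu$ is a sequence of viscous solutions $u_j$ of mass $M=\mu(\RN)$ such that $\delta_j\to0$ and $u_j(0)\to\mu$ narrowly, and also in $L^1$ if $\mu\in L^1$. A \emph{constructed solution} of \eqref{model} is a weak solution which is the limit in $L^1_{\rm loc}(\RN\times(0,\infty))$ of an approximating sequence. We take it weakly continuous in time.
\end{defn}

Constructed solutions exist for every $\mu$, and all the solutions produced in \cite{STV19} are of this kind. Indeed, for data in $L^1\cap L^\infty$ they are obtained in \cite[Sections 4.4 and 4.5]{STV19} as limits of viscous solutions. For measures they are obtained in \cite[Section 5]{STV19} as limits of those solutions with mollified data, and a diagonal choice gives an approximating sequence.

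Section \ref{sec:profile} provides a bounded, radially nonincreasing function $F$, positive in $B_1$ and zero elsewhere, such that $F^n\nabla p[F]=-xF$. The \emph{Barenblatt solution} of mass $M$ is
\begin{equation}\label{Bar}
U_M(x,t)=\frac{M}{\|F\|_1R_M(t)^N}\,F\Big(\frac{x}{R_M(t)}\Big),\qquad R_M(t)=\Big(\frac{M^nt}{\beta\|F\|_1^n}\Big)^\beta.
\end{equation}
In the following theorems $m\ge2$, $0<s<1$, $N\ge2$, and $u$ is any constructed solution with datum $\mu$ of mass $M$.

\begin{theorem}[\textbf{Asymptotic behaviour}]\label{T1}
For every $1\le r<\infty$,
\[
\lim_{t\to\infty}t^{N\beta(1-1/r)}\,\|u(t)-U_M(t)\|_{L^r(\RN)}=0.
\]
\end{theorem}

\begin{theorem}[\textbf{Uniqueness of the fundamental solution}]\label{T2}
If $\mu$ is the Dirac mass $M\delta_0$, then $u=U_M$. Moreover, every approximating sequence for $M\delta_0$ satisfies $u_j(t)\to U_M(t)$ in $L^1(\RN)$ for all $t>0$.
\end{theorem}

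\begin{theorem}[\textbf{Comparison with Barenblatt solutions}]\label{T3}
If $\mu\le U_{M_0}(\cdot-x_0,t_0)$ for some $M_0,t_0>0$ and $x_0\in\RN$, then $u(t)\le U_{M_0}(\cdot-x_0,t+t_0)$ for all $t>0$.
\end{theorem}

\begin{theorem}[\textbf{Compactly supported data}]\label{T4}
There are $C,\kappa>0$, depending only on $N,m,s$, with the following property. Let $\supp\mu\subset\overline{B_R}$, $R_M(t)\ge CR$ and $\epsilon=(R/R_M(t))^\kappa$. Then:
\begin{enumerate}
\item \textbf{(Pointwise bound)} $u(t)\le U_{(1+C\epsilon)M}(t)$.
\item \textbf{(Rate of convergence)} $\|u(t)-U_M(t)\|_1\le CM\epsilon$.
\item \textbf{(Shape of the support)} $\supp u(t)\subset\overline{B_{(1+C\epsilon)R_M(t)}}$, and the Hausdorff distance between $\supp u(t)$ and $\overline{B_{R_M(t)}}$ is at most $C\epsilon^{1/(N+1)}R_M(t)$.
\end{enumerate}
\end{theorem}

\section{Functional setting}

Unless otherwise stated, $c,C>0$ depend only on $N,m,s$.

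\subsection{The pressure}

We have $p[w]=G*w$, where the Riesz kernel $G$ satisfies, for $x\ne0$,
\[
\nabla G(x)=-K(x)\,x,\qquad \Delta G(x)=2\sigma K(x),\qquad K(x)=c_0|x|^{-N-2\sigma}.
\]
Let $w\in L^1\cap L^\infty$. Then $\nabla p[w]$ is continuous and equal to ${\rm P.V.}\,\nabla G*w$ on every open set where $w$ is locally Lipschitz. If $\sigma<1/2$, this holds in all of $\RN$ and the integral converges absolutely.

For radial functions we use the variable $z=|x|^2\in[0,1)$ and the operators
\begin{align*}
\mathcal Dg(z)&=\int_0^\infty\frac{g(z)-g(z+y)}{y^{1+\sigma}}\,dy,\\
\mathcal A\psi(z)&=\frac{\Gamma(\frac N2+1)}{\Gamma(\frac N2+\sigma)\Gamma(s)}\int_0^1\psi(\tau z)\,\tau^{\frac N2-s}(1-\tau)^{s-1}\,d\tau,\\
\mathcal E\psi(z)&=\psi(z)+\int_0^1\big(\psi(z)-\psi(\tau z)\big)\,d\pi(\tau),\qquad
d\pi=\frac{s\,\Gamma(\frac N2+\sigma)}{\Gamma(\sigma)\Gamma(\frac N2+1)}\,\frac{\tau^{N/2}\,d\tau}{(1-\tau)^{1+s}}.
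\end{align*}
The next lemma is a form of the classical factorization of radial Riesz potentials \cite{Rubin}.

\begin{lemma}\label{L:radial}
Let $g\ge0$ be bounded, locally Lipschitz on $[0,1)$ and zero on $[1,\infty)$. Then
\[
\nabla p[g(|\cdot|^2)](x)=-c_1\,x\,(\mathcal A\mathcal Dg)(|x|^2)\quad\text{for }|x|<1,
\]
with $c_1=c_1(N,s)>0$. Moreover, $\mathcal A\mathcal E\psi=\psi$ for every $\psi$ locally Lipschitz on $[0,1)$.
\end{lemma}

\begin{proof}
Let $\mathcal Ig(z)=\int_0^\infty y^{s-1}g(z+y)\,dy$. We claim that
\[
p[g(|\cdot|^2)](x)=\frac{4^{-s}}{\Gamma(s)^2}\int_0^1\tau^{\frac N2-s-1}(1-\tau)^{s-1}\,\mathcal Ig(\tau|x|^2)\,d\tau.
\]
For $g(z)=e^{-\lambda z}$ this follows from $(-\Delta)^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{t\Delta}dt$ and the substitution $\tau=(1+4\lambda t)^{-1}$. For fixed $x$, each side is the integral of $g$ against a nonnegative measure. The two measures have the same Laplace transform, so the claim holds for all $g$. Now differentiate and use $(\mathcal Ig)'=-\sigma\mathcal Dg$ on $[0,1)$.

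By the Beta integral, $\mathcal A$ multiplies $z^i$ by $\frac{\Gamma(N/2+\sigma+i)\Gamma(N/2+1)}{\Gamma(N/2+1+i)\Gamma(N/2+\sigma)}$, and $\mathcal E$ multiplies it by the reciprocal. The last assertion follows by approximating $\psi$ with polynomials in a H\"older norm of exponent in $(s,1)$.
\end{proof}

\subsection{The viscous problem}

\begin{lemma}\label{L:visc}
A viscous solution belongs to $C([0,\infty);L^1)$ and is a positive classical solution for $t>0$. It satisfies
\begin{equation}\label{smoothing}
\|u(t)\|_\infty\le C_0M^{2\sigma\beta}t^{-N\beta},\qquad \delta\int_0^T\|\nabla u\|_2\,dt\le C(M,T)\sqrt\delta,
\end{equation}
with constants independent of $\delta$ and of the initial datum.
\end{lemma}

\begin{proof}
\textbf{I. Regularity.} The flux $u^n\nabla p[u]$ is square integrable on finite time intervals. Hence $u$ is continuous in $L^2$, and in $L^1$ since the mass is constant.

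We now work on compact intervals of positive times. If $s>1/2$ the flux is bounded, and if $s=1/2$ it belongs to $L^r$ for all $2\le r<\infty$. If $s<1/2$, let $\theta=1-2s$. The interpolation inequality $\|\nabla p[u]\|_{r/\theta}\le C\|\nabla u\|_r^\theta\|u\|_\infty^{1-\theta}$ and maximal regularity for the heat equation improve $\nabla u\in L^r$ to $\nabla u\in L^{r/\theta}$. Starting from $r=2$, the flux again belongs to $L^r$ for all $2\le r<\infty$. In all cases $u$ is H\"older continuous in $x$ with every exponent less than one. The operator $\nabla p$ has order $1-2s<1$, so finitely many Schauder estimates give $u\in C^{2,1}$ with bounded derivatives. The equation is then linear with bounded coefficients $nu^{n-1}\nabla p[u]$ and $u^{n-1}\Delta p[u]$, and $u>0$ by the strong maximum principle.

\textbf{II. Estimates.} Let $H(t)=\max u(\cdot,t)$. The set $\{u>H/2\}$ has measure at most $2M/H$, so $(-\Delta)^\sigma u\ge cH(H/M)^{2\sigma/N}$ at a maximum point. Thus $H'\le-cH^{n+1}(H/M)^{2\sigma/N}$ a.e., which gives the first estimate. Next,
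\[
\frac12\frac d{dt}\|u\|_2^2+\delta\|\nabla u\|_2^2=-\frac1m\int u^m(-\Delta)^\sigma u\,dx\le0.
\]
Hence $\delta\int_t^{2t}\|\nabla u\|_2\le\sqrt{\delta t}\,\|u(t)\|_2\le C(M)\sqrt\delta\,t^{(1-N\beta)/2}$. Since $N\beta<1/n\le1$, we can sum over dyadic intervals.
\end{proof}

Viscous solutions are mapped to viscous solutions, with a different $\delta$, by the two scalings
\begin{equation}\label{scaling}
u\mapsto T^{N\beta}u(T^\beta x,Tt),\qquad u\mapsto M^{-1}u(x,M^{-n}t).
\end{equation}
The first fixes $U_M$ and the second sends it to $U_1$.

\section{Construction of the profiles via approximating problems}\label{sec:profile}

We need profiles for all the exponents $q\in[1,n]$. Fix $a\in(\max\{s,\sigma\},1)$.

\begin{proposition}\label{P:profile}
For each $q\in[1,n]$ there is a radially nonincreasing function $F_q$, locally Lipschitz in $B_1$ and zero elsewhere, such that for $z=|\xi|^2<1$
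\begin{gather}
\nabla p[F_q](\xi)=-\xi\,F_q(\xi)^{1-q},\label{F1}\\
c(1-z)^{\sigma/q}\le F_q(\xi)\le C,\label{F2}\\
c\,z(1-z)^{a-1}\le\gamma_q(\xi):=\frac{|\xi|\,|\nabla F_q(\xi)|}{F_q(\xi)}\le\frac{2\sigma}q\,\frac z{1-z}\quad\text{a.e.}\label{F3}
\end{gather}
The constants do not depend on $q$. If the inner trace of $F_q$ on $\partial B_1$ is positive, then $\sigma<1/2$. If $q<n$ or $q=1$, then
\begin{equation}\label{Dini}
\int_0^1F_q(re_1)^n(1-r)^{-2\sigma}\,dr<\infty.
\end{equation}
\end{proposition}

By Lemma \ref{L:radial}, we obtain \eqref{F1} by setting $F_q(\xi)=c_1^{-1/q}g(|\xi|^2)$, where $g$ vanishes on $[1,\infty)$ and solves
\begin{equation}\label{geq}
\mathcal Dg=\mathcal E(g^{1-q})\quad\text{on }[0,1).
\end{equation}
This equation has a monotone structure because $q\ge1$. The next three subsections prove the proposition.

\subsection{A truncated problem}

Fix $\iota\in(0,1)$. Let $d\pi_1=\theta^{-1-\sigma}d\theta$ on $(\iota,\infty)$, let $\pi_2$ be the restriction of $\pi$ to $(0,1-\iota)$, and write $z_\theta=z+\theta(1-z)$. Given a bounded, positive, nonincreasing $g$ on $[0,1)$, extended by zero, define $g^+(z)$ as the unique $\ell>0$ such that
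\begin{equation}\label{iter}
I=(1-z)^\sigma J,
\end{equation}
where
\[
I=\int\big(\ell-g(z_\theta)\big)\,d\pi_1(\theta),\qquad J=\ell^{1-q}+\int\big(\ell^{1-q}-g(\tau z)^{1-q}\big)\,d\pi_2(\tau).
\]
The difference $I-(1-z)^\sigma J$ is strictly increasing in $\ell$, changes sign, and is nonincreasing in $g$. Thus $g\mapsto g^+$ is well defined and order preserving.

\textbf{I. Upper and lower solutions.} For $0<c_2\le\sigma/n$ let
\[
g_0(z)=C_1\exp\Big(-\frac{c_2}a\big(1-(1-z)^a\big)\Big).
\]
With $g=g_0$ and $\ell=g_0(z)$ we have $I\ge g_0(z)/\sigma\ge cC_1$. We also have $J\le CC_1^{1-q}$, because $(g_0/C_1)^{1-q}$ is bounded in $C^a([0,1])$ and $a>s$. We fix $C_1\ge1$, independently of $c_2,q,\iota$, so large that $g_0^+\le g_0$.

With $g=\underline g:=c_3(1-z)^{\sigma/q}$ and $\ell=\underline g(z)$ we have $I\le Cc_3(1-z)^{\sigma/q}$ and $(1-z)^\sigma J\ge c_3^{1-q}(1-z)^{\sigma/q}$. For small $c_3$ we get $\underline g^+\ge\underline g$ and $\underline g\le g_0$. Therefore the iterates $g_{i+1}=g_i^+$ decrease and stay between $\underline g$ and $C_1$.

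\textbf{II. The logarithmic derivative.} We claim that, for a suitable $c_2$, every iterate is $C^1$ on $[0,1)$ and satisfies
\begin{equation}\label{chi}
c_2(1-z)^a\le\chi(z):=-(1-z)\frac{g'(z)}{g(z)}\le\frac\sigma q.
\end{equation}
This is true for $g_0$. Suppose it holds for an iterate $g$. Then $g^+$ is $C^1$ by the implicit function theorem. Let $\chi^+$ be the corresponding function, and let $\ell=g^+(z)$. Since $\ell\le g(z)\le g(\tau z)$,
\begin{equation}\label{Jlow}
J\ge\ell^{1-q}\ge g(\tau z)^{1-q}\ge C_1^{1-q}.
\end{equation}
In particular $I>0$. Put $\vartheta=\tau(1-z)/(1-\tau z)\in[0,1]$. We have
\[
(1-z)\partial_zg(z_\theta)=-\chi(z_\theta)g(z_\theta)\ \ (\theta<1),\qquad
(1-z)\partial_zg(\tau z)^{1-q}=(q-1)\vartheta\chi(\tau z)g(\tau z)^{1-q}.
\]
We differentiate \eqref{iter}, and use the definitions of $I$ and $J$ to eliminate $\ell$ and $\ell^{1-q}$. With $\chi^+=\chi^+(z)$, the result is
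\begin{equation}\label{key}
\begin{split}
(q\chi^+-\sigma)I={}&\int_{\theta<1}\big(\chi(z_\theta)-\chi^+\big)g(z_\theta)\,d\pi_1\\
&+(q-1)(1-z)^\sigma\int\big(\vartheta\chi(\tau z)-\chi^+\big)g(\tau z)^{1-q}\,d\pi_2.
\end{split}
\end{equation}
If $\chi^+>\sigma/q$, the left side is positive and the right side is not. This proves the upper bound.

Suppose now that $\chi^+<c_2(1-z)^a$. Since $1-z_\theta=(1-\theta)(1-z)$, we have
\[
\chi(z_\theta)-\chi^+\ge-c_2(1-z)^a\theta,\qquad \vartheta\chi(\tau z)-\chi^+\ge-c_2(1-z)^a\frac{1-\tau}{1-\tau z}.
\]
Also $\int\frac{1-\tau}{1-\tau z}\,d\pi\le C(1-z)^{-s}$, because $1-\tau z\ge\max\{1-\tau,1-z\}$. By \eqref{iter} and \eqref{Jlow}, the right side of \eqref{key} is at least
\[
-Cc_2\big(C_1^q(1-z)^{a-\sigma}+(1-z)^{a-s}\big)I\ge-Cc_2I.
\]
The left side is at most $(nc_2-\sigma)I$. This is impossible for small $c_2$, and \eqref{chi} follows.

\subsection{Limit as $\iota\to0$}

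The iterates converge to a fixed point $g_\iota$. It satisfies $\underline g\le g_\iota\le C_1$ and \eqref{chi} a.e., so the family $g_\iota$ is uniformly Lipschitz on compact subsets of $[0,1)$. Along a sequence $\iota\to0$ it converges locally uniformly to a function $g$ with the same bounds. Since $\sigma<1$ and $s<1$, dominated convergence in \eqref{iter} gives \eqref{geq}. As $\gamma_q=2z\chi/(1-z)$, we have proved \eqref{F1}--\eqref{F3}.

\subsection{Behaviour at the boundary}

Since $g$ is nonincreasing, $\mathcal Dg(y)\ge\sigma^{-1}g(y)(1-y)^{-\sigma}$. We insert this in $g^{1-q}=\mathcal A\mathcal Dg$ and use $(z-y)^{s-1}\ge(1-y)^{-\sigma}$. Together with $g\le C_1$, this gives for $z\ge1/2$
\[
g(z)^{1-q}\ge c\,(1+Z(z)),\qquad Z(z)=\int_{1/2}^zg(y)(1-y)^{-2\sigma}\,dy.
\]
If $g(1^-)>0$, then $Z$ is bounded, which forces $\sigma<1/2$. If $q=1$, then $Z$ is again bounded and \eqref{Dini} holds. If $1<q<n$, then
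\[
\int_{1/2}^1g^n(1-z)^{-2\sigma}dz=\int g^{n-1}\,dZ\le C(q)\int_0^\infty(1+Z)^{-\frac{n-1}{q-1}}\,dZ<\infty.
\]
This completes the proof of Proposition \ref{P:profile}. \qed

We record a consequence of \eqref{F2} and \eqref{F3}. For each $L>0$ there is $c_L>0$, independent of $q$, such that
\begin{equation}\label{steep}
F_q\ge c_L\quad\text{a.e. on }\{\xi\in B_1:\gamma_q(\xi)\le L\}.
\end{equation}

\subsection{Limit as $q\to n$}

We call $q$ \emph{admissible} if $q=n=1$ or $\max\{1,2n/3\}\le q<n$, and we write $\varepsilon=n-q$. Choose admissible $q_i\to n$ such that $F_{q_i}$ converges locally uniformly in $B_1$, hence in $L^1$. The limit is the profile $F$ used in \eqref{Bar}. It satisfies \eqref{F1}--\eqref{F3} with $q=n$.

If $W(x)=hF_q(x/\rho)$, then \eqref{F1} gives
\begin{equation}\label{flux}
W^n\nabla p[W]=-\Lambda\,x\,W\,F_q(x/\rho)^\varepsilon\quad\text{in }B_\rho,\qquad\Lambda:=h^n\rho^{-2\sigma}.
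\end{equation}
Note that $U_M(\cdot,t)$ is the function $hF(x/\rho)$ which has mass $M$ and $\Lambda=\beta/t$.

\section{Comparison with barriers}

In this section $q$ is a fixed admissible exponent.

\subsection{The sign of the kernel}

\begin{lemma}\label{L:kernel}
Let $W=hF_q(\cdot/\rho)$ and $k(x,y)=\nabla_x\cdot\big(W^n(x)\nabla G(x-y)\big)$. For a.e.\ $x\in B_\rho$,
\[
k(x,y)\ge\begin{cases}\frac\sigma2K(x-y)\,W^n(x)&\text{if }|y|\le\rho,\\[1mm]
-(|y|-\rho)\,K(x-y)\,|\nabla W^n(x)|&\text{if }|y|>\rho.\end{cases}
\]
Moreover, let $|DF_q^n|$ be the total variation measure of $F_q^n$ in $\RN$, including a possible jump on $\partial B_1$. Then
\[
\Psi(R)=(R-1)\int K(\xi-Re_1)\,d|DF_q^n|(\xi)\quad\text{satisfies}\quad\int_1^\infty\Psi(R)\frac{dR}R<\infty.
\]
\end{lemma}

\begin{proof}
Since $W$ is radially nonincreasing,
\[
k(x,y)\ge K(x-y)\big(2\sigma W^n(x)-|\nabla W^n(x)|(|y|-|x|)\big).
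\]
With $r=|x|/\rho$, the upper bound in \eqref{F3} gives
\[
|\nabla W^n|(\rho-|x|)\le\frac{2\sigma n}q\,\frac r{1+r}\,W^n\le\frac{3\sigma}2W^n.
\]
Both bounds on $k$ follow.

For $R\ge2$ we have $\Psi(R)\le CR^{1-N-2\sigma}$. For $r\le1<R<2$, the integral of $K(\xi-Re_1)$ over the sphere $|\xi|=r$ is at most $C(R-r)^{-1-2\sigma}$. Also
\[
\int_1^2(R-1)(R-r)^{-1-2\sigma}dR\le1+\int_0^r(1-y)^{-2\sigma}dy.
\]
We integrate this against the measure $-dF_q^n(re_1)$ on $[0,1]$. By Fubini's theorem and \eqref{Dini}, $\int_1^2\Psi\,dR<\infty$.
\end{proof}

\subsection{A comparison criterion}

Given positive functions $h(t)$ and $\rho(t)$, let $W(x,t)=hF_q(x/\rho)$ and $\Lambda=h^n\rho^{-2\sigma}$. We define the relative excess of mass and the residual by
\begin{gather*}
\Theta(t)=\Big(1-\frac M{h\rho^N\|F_q\|_1}\Big)_+,\\
\mathcal R(\xi,t)=\frac{\dot h}h+\frac{\dot\rho}\rho\gamma_q+\Lambda F_q^\varepsilon\big(N-(1+\varepsilon)\gamma_q\big)+c_*\Theta\Lambda F_q^{n-1}.
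\end{gather*}
The constant $c_*=c_*(N,m,s)>0$ is fixed in \eqref{gain} below. We write
\[
u_j(t)\preceq V\quad\text{if}\quad\int(u_j(t)-V)_+\,dx\to0\ \text{ as }j\to\infty.
\]
This relation is preserved by $L^1$ limits of $V$.

\begin{proposition}\label{P:comp}
Let $0\le t_1<t_2$, and let $h,\rho\in C^1((t_1,t_2])$ be positive, with $\rho$ bounded and $\Lambda$ integrable. Assume that for some $\eta>0$ and all $t\in(t_1,t_2]$:
\begin{enumerate}
\item[(a)] $\dot\rho/\rho\ge(\|F_q\|_\infty^\varepsilon+\eta)\Lambda$;
\item[(b)] $\mathcal R\ge\eta\Lambda(2+\gamma_q)$ for a.e.\ $\xi\in B_1$ such that $hF_q(\xi)\le C_0M^{2\sigma\beta}t^{-N\beta}$.
\end{enumerate}
Let $u_j$ be viscous solutions of mass $M$ with $\delta_j\to0$. If
\[
\lim_{j\to\infty}\limsup_{t\downarrow t_1}\int(u_j(t)-W(t))_+\,dx=0,
\]
then $u_j(t_2)\preceq W(t_2)$.
\end{proposition}

\begin{proof}
We fix $j$ and write $u,\delta$ for $u_j,\delta_j$.

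\medskip\noindent\textbf{I. A family of barriers.} For $\lambda>0$ let
\[
W_\lambda=\lambda^{2\sigma/n}hF_q\Big(\frac x{\lambda\rho}\Big),\qquad Y(t,\lambda)=\int(u-W_\lambda)_+\,dx,\qquad E_\lambda=\{u<W_\lambda\}.
\]
These barriers increase with $\lambda$, strictly so where they are positive, and they all have the same $\Lambda$. Define
\[
\zeta(x,\ell)=\int_1^2\mathbf 1_{\{W_\lambda(x)>\ell\}}\frac{d\lambda}\lambda,\qquad\ell>0.
\]
This function is nonincreasing in $\ell$ and vanishes for $|x|\ge2\rho$. It is Lipschitz in $\log\ell$, since $W_{\lambda\lambda'}\ge(\lambda')^{2\sigma/n}W_\lambda$ for $\lambda'\ge1$. Because $F_q$ is nonincreasing and $\log F_q$ is Lipschitz in $B_{1/2}$, for $\lambda\ge1$ we have $W_\lambda(x')\le W_{\lambda\lambda'}(x)$ with $\lambda'=e^{C|x-x'|/\rho}$. Hence $|\nabla_x\zeta|\le C/\rho$.

As $u>0$, the function $\zeta(x,u(x))$ is Lipschitz with compact support. Its superlevel sets are the sets $E_\lambda$ with $1<\lambda<2$, so almost all of these have finite perimeter. The monotonicity of $\zeta$ in $\ell$ also gives
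\begin{equation}\label{viscerr}
\int_1^2\int_{E_\lambda}\Delta u\,dx\frac{d\lambda}\lambda=-\int\nabla u\cdot\nabla[\zeta(x,u)]\,dx\ge-C\rho^{\frac N2-1}\|\nabla u\|_2.
\end{equation}

In Steps II--IV we fix $t$ and a value $\lambda\in(1,2)$ such that $E=E_\lambda$ has finite perimeter and $\{u=W_\lambda\}$ is a null set. This excludes only a null set of $\lambda$. We write $W$ for $W_\lambda$, $D=B_{\lambda\rho}$, $v=\min\{u,W\}$ and $w=u-W$. The inner traces of $W$ and $v$ on $\partial D$ are $W^*$ and $v^*$. The functions $F_q$ and $\gamma_q$ are evaluated at $x/(\lambda\rho)$. By Proposition \ref{P:profile} and the positivity of $u$, one of the following holds:
\begin{equation}\label{dich}
W^*=0\ \text{ and }\ \overline E\subset D,\qquad\text{or}\qquad W^*>0\ \text{ and }\ \sigma<1/2.
\end{equation}

\medskip\noindent\textbf{II. The derivatives of $Y$.} We have $Y=M-\int_Dv$ and $v\in W^{1,1}(D)$. Changing variables to the unit ball shows that $Y$ is locally Lipschitz in $(t,\lambda)$. Differentiating there and integrating by parts, we find
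\begin{align}
-\partial_tY&=\int_Eu_t+\int_{D\setminus E}\Big(\frac{\dot h}h+\frac{\dot\rho}\rho\gamma_q\Big)W+\lambda\dot\rho\int_{\partial D}v^*,\label{Yt}\\
-\lambda\partial_\lambda Y&=\int_{D\setminus E}\Big(\frac{2\sigma}n+\gamma_q\Big)W+\lambda\rho\int_{\partial D}v^*.\label{Yl}
\end{align}
For a vector field $X$ continuous on $\partial E$, let $\mathcal T[X]=\int_{\partial^*E}u^nX\cdot\nu$. Here $\partial^*E$ is the reduced boundary, and $\nu$ denotes outer normals. By the equation,
\begin{equation}\label{split}
\int_Eu_t=\delta\int_E\Delta u+\mathcal T[\nabla p[W]]+\mathcal T[\nabla p[w]].
\end{equation}
For $X\in C^1(\overline D)$ we have $\mathcal T[X]=\int_E\nabla\cdot(v^nX)$. The divergence theorem in $D$, applied to $v^nX$ and then to $W^nX$, gives
\begin{align}
\mathcal T[X]&=\int_{\partial D}(v^*)^nX\cdot\nu-\int_{D\setminus E}\nabla\cdot(W^nX),\label{Ta}\\
\mathcal T[X]&=\int_E\nabla\cdot(W^nX)-\int_{\partial D}\big((W^*)^n-(v^*)^n\big)X\cdot\nu.\label{Tb}
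\end{align}

\medskip\noindent\textbf{III. The pressure of the barrier.} Formula \eqref{Ta} also holds for $X=\nabla p[W]$. Indeed, in the first case of \eqref{dich}, $X$ is Lipschitz near $\overline E$, and $v^nX\in W^{1,1}(D)$ has zero trace by \eqref{flux}. In the second case $X\in W^{1,1}(D)\cap C(\overline D)$ by \eqref{F1}. We now use \eqref{flux} and the inequality $(v^*)^n\le v^*(W^*)^{n-1}$ to obtain
\begin{equation}\label{TW}
\mathcal T[\nabla p[W]]\ge-\Lambda\|F_q\|_\infty^\varepsilon\,\lambda\rho\int_{\partial D}v^*+\Lambda\int_{D\setminus E}F_q^\varepsilon\big(N-(1+\varepsilon)\gamma_q\big)W.
\end{equation}

\medskip\noindent\textbf{IV. The pressure of the difference.} The integral $\int|\nabla G(x-y)||w(y)|\,dy$ is bounded uniformly for $x\in\partial E$. In the second case of \eqref{dich} the kernel is locally integrable. In the first, $w$ vanishes on $\partial E$ and is Lipschitz near it. By Fubini's theorem,
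\[
\mathcal T[\nabla p[w]]=\int w(y)\Phi(y)\,dy,\qquad\Phi(y)=\mathcal T[\nabla G(\cdot-y)].
\]
Recall that $\nabla G(x-y)\cdot\nu=-K(x-y)(x-y)\cdot\nu$, and that $(x-y)\cdot\nu\ge\lambda\rho-|y|$ for $x\in\partial D$. We distinguish three regions and apply Lemma \ref{L:kernel} in each.

\emph{Points $y\in E$.} Here $w(y)<0$. We smooth $\nabla G(\cdot-y)$ in a small ball contained in $E$, which affects neither side of \eqref{Ta}. The boundary term is nonpositive, so
\[
\Phi(y)\le-\int_{D\setminus E}k(x,y)\,dx\le-c(\lambda\rho)^{-N-2\sigma}\int_{D\setminus E}W^n.
\]
Moreover $\int_E|w|\ge(\int W-M)_+\ge\Theta\int W$, because $\lambda\ge1$. Since $\|F_q\|_1\ge c$, there is $c_*=c_*(N,m,s)>0$ such that
\begin{equation}\label{gain}
\int_Ew\,\Phi\ge c_*\Theta\Lambda\int_{D\setminus E}F_q^{n-1}W.
\end{equation}

\emph{Points $y\in D$ with $w(y)>0$.} We smooth the kernel in a small ball contained in $D\setminus\overline E$ and use \eqref{Tb}. Both terms are nonnegative, so $\Phi(y)\ge0$.

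\emph{Points $y\notin\overline D$.} Here $w(y)=u(y)$, and \eqref{Tb} gives
\[
\Phi(y)\ge-(|y|-\lambda\rho)\int K(x-y)\,d|DW^n|(x)=-\Lambda\Psi\Big(\frac{|y|}{\lambda\rho}\Big).
\]

We combine these bounds with \eqref{Yt}, \eqref{split} and \eqref{TW}. The integrands over $D\setminus E$ add up to $\mathcal RW$. On that set $hF_q\le W\le u$, so (b) applies by \eqref{smoothing}. Using (a), (b), \eqref{Yl} and $2\sigma/n\le2$, we arrive at
\begin{equation}\label{diffineq}
\partial_tY\le\eta\Lambda\,\lambda\partial_\lambda Y+\Lambda\int_{|y|>\lambda\rho}u(y)\,\Psi\Big(\frac{|y|}{\lambda\rho}\Big)dy-\delta\int_{E_\lambda}\Delta u.
\end{equation}

\medskip\noindent\textbf{V. Averaging in $\lambda$.} Let $\mathcal Y(t)=\int_1^2Y(t,\lambda)\,d\lambda/\lambda$. By Lemma \ref{L:kernel}, $A=\int_1^\infty\Psi\,dR/R$ is finite, and there is $\lambda_0\in(1,2)$ with $\int_1^{\lambda_0}\Psi\,dR/R\le\eta$. Since $\int_{|y|>\lambda\rho}u\le Y(t,\lambda)$, we get
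\begin{align*}
\int_1^2\int_{|y|>\lambda\rho}u\,\Psi\Big(\frac{|y|}{\lambda\rho}\Big)dy\frac{d\lambda}\lambda
&\le\int_{|y|>\rho}u(y)\int_1^{|y|/\rho}\Psi(R)\frac{dR}R\,dy\\
&\le\eta Y(t,1)+AY(t,\lambda_0).
\end{align*}
The first term on the right of \eqref{diffineq} integrates to $\eta\Lambda(Y(t,2)-Y(t,1))$, so the terms with $Y(t,1)$ cancel. As $Y$ is nonincreasing in $\lambda$, we have $Y(t,2)\le Y(t,\lambda_0)\le\mathcal Y(t)/\log\lambda_0$. Together with \eqref{viscerr}, this gives
\[
\mathcal Y'\le\frac{\eta+A}{\log\lambda_0}\,\Lambda\,\mathcal Y+C\delta\rho^{\frac N2-1}\|\nabla u\|_2\quad\text{for a.e.\ }t.
\]

\medskip\noindent\textbf{VI. Limit as $\delta\to0$.} The constants in the last inequality do not depend on $j$, and $\mathcal Y(t)\le Y(t,1)$. By Gronwall's lemma, \eqref{smoothing} and the hypothesis at $t_1$, we get $\mathcal Y(t_2)\to0$ as $j\to\infty$. Hence $u_j(t_2)\preceq W_\lambda(t_2)$ for every $\lambda>1$, and we let $\lambda\downarrow1$.
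\end{proof}

\section{Proofs of the main results}

We apply Proposition \ref{P:comp} twice. The first barrier confines the solution, and the second converges to $U_M$.

\subsection{Confinement of the mass}

\begin{lemma}\label{L:conf}
There is $R_*=R_*(N,m,s)$ with the following property. If $M=1$, $t>0$ and $\supp\mu\subset\overline{B_{t^\beta/2}}$, then every approximating sequence for $\mu$ satisfies
\[
u_j(t)\preceq C_0t^{-N\beta}\,\mathbf 1_{B_{R_*t^\beta}}.
\]
\end{lemma}

\begin{proof}
By \eqref{scaling} it suffices to prove this at time $1$. Fix an admissible $q$ and an exponent $b\in(N\beta,1/n)$. For $0<t\le1$ let $h=A_1t^{-b}$.

If $A_1$ is large, \eqref{F2} shows that $hF_q(\xi)\le C_0t^{-N\beta}$ implies $1-|\xi|^2\le\frac12t^{(b-N\beta)q/\sigma}$. By \eqref{F3}, at almost all such points
\[
\gamma_q\ge ct^{-\alpha}\ge c,\qquad\alpha=(1-a)(b-N\beta)q/\sigma>0,
\]
and therefore
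\[
\mathcal R\ge-\frac bt+\gamma_q\Big(\frac{\dot\rho}\rho-C\Lambda\Big)\ge\gamma_q\Big(\frac{\dot\rho}\rho-C\Lambda-Ct^{\alpha-1}\Big).
\]
Define $\rho$ by $\rho(0)=1$ and $\dot\rho/\rho=A_2(t^{\alpha-1}+t^{-bn})$. Then $\rho$ is bounded on $[0,1]$, and $\Lambda\le A_1^nt^{-bn}$ is integrable. For large $A_2$, conditions (a) and (b) hold with $\eta=1$.

As $t\downarrow0$, $W(t)\to\infty$ uniformly in $B_{3/4}$. Each $u_j$ is bounded and continuous in $L^1$, so
\[
\limsup_{t\downarrow0}\int(u_j(t)-W(t))_+\le\int_{|x|\ge3/4}u_j(0),
\]
and the right side tends to $0$ as $j\to\infty$. Thus $u_j(1)\preceq W(1)$. With \eqref{smoothing}, this proves the lemma for $R_*=\rho(1)$.
\end{proof}

\subsection{Barriers that lose mass}

With the constant $c_{N+1}$ of \eqref{steep}, set
\[
\omega_0=\min\Big\{1,\ \frac{c_*\,c_{N+1}^{\,n-1}}{N+1}\Big\}.
\]

\begin{proposition}\label{P:sharp}
Let $\omega\in\{0,\omega_0\}$ and $t_1\ge0$. Let $h,\rho>0$ solve, for $t\ge t_1$,
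\begin{equation}\label{ode}
\frac{\dot\rho}\rho=(1+\omega\Theta)\Lambda,\qquad\frac{\dot h}h=-\big(N+(N+1)\omega\Theta\big)\Lambda,
\end{equation}
where $\Lambda=h^n\rho^{-2\sigma}$ and $\Theta=(1-M/(h\rho^N\|F\|_1))_+$. Put $W=hF(\cdot/\rho)$. If an approximating sequence of mass $M$ satisfies $u_j(t_1)\preceq W(t_1)$, then $u_j(t)\preceq W(t)$ for all $t>t_1$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ and $\lambda>1$, and take $q=q_i$ with $i$ large. Consider the perturbed system
\[
\frac{\dot\rho}\rho=(1+\omega\Theta+\eta)\Lambda,\qquad\frac{\dot h}h=-\big(N+(N+1)\omega\Theta-\eta\big)\Lambda,
\]
with $F_q$ in place of $F$ in $\Theta$, and with initial values $\lambda h(t_1)$ and $\lambda\rho(t_1)$. Both systems have global solutions, because $\Lambda$ decreases along them. Let $\widetilde W$ be the perturbed barrier, built with $F_q$. On $\overline{B_1}$, $F_{q_i}(\xi/\lambda)$ converges uniformly to $F(\xi/\lambda)$, which is bounded away from zero and is at least $F(\xi)$. Hence $\widetilde W(t_1)\ge W(t_1)$ for large $i$.

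The residual of $\widetilde W$ is given by
\begin{align*}
\frac{\mathcal R}\Lambda={}&\Theta\big[\omega(\gamma_q-N-1)+c_*F_q^{n-1}\big]+\eta(1+\gamma_q)\\
&-N(1-F_q^\varepsilon)-\big((1+\varepsilon)F_q^\varepsilon-1\big)\gamma_q.
\end{align*}
The square bracket is nonnegative. This is clear where $\gamma_q\ge N+1$, and elsewhere it follows from \eqref{steep} and the choice of $\omega_0$.

For small $\varepsilon$, each of the last two terms is at least $-\frac\eta4(1+\gamma_q)$. For the last one this follows from $F_q\le C$. For the other it is clear where $\gamma_q\ge4N/\eta$, and elsewhere $F_q^\varepsilon\to1$ uniformly by \eqref{steep}.

Thus $\mathcal R\ge\frac\eta2\Lambda(1+\gamma_q)$, and for large $i$ conditions (a) and (b) hold with $\eta/4$ in place of $\eta$. Proposition \ref{P:comp} gives $u_j(t)\preceq\widetilde W(t)$. Finally let $i\to\infty$, then $\eta\to0$ and $\lambda\to1$. By continuous dependence for ordinary differential equations, $\widetilde W(t)\to W(t)$ in $L^1$.
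\end{proof}

\subsection{Conclusion}

Let $u$ be a constructed solution. After passing to a subsequence, $u_j(t)\to u(t)$ in $L^1_{\rm loc}$ for a.e.\ $t$. At these times, Fatou's lemma transfers to $u$ the upper bounds and $L^1$ bounds proved for $u_j$. They extend to all $t$ by the weak continuity of $u$. This applies in particular to the first estimate in \eqref{smoothing}.

\begin{proof}[Proof of Theorem \ref{T3}]
We may take $x_0=0$. For $\omega=0$, the height and radius of $U_{M_0}(\cdot,t+t_0)$ solve \eqref{ode}. Since $u_j(0)\to\mu$ in $L^1$, Proposition \ref{P:sharp} applies with $t_1=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T4}]
By \eqref{scaling} we may assume $M=1$. Let $\supp\mu\subset\overline{B_R}$, and take any $t_1>0$ with $t_1^\beta\ge2R$.

\textbf{I. The initial barrier.} By Lemma \ref{L:conf} and \eqref{F2}, we have $u_j(t_1)\preceq W(t_1)$ for
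\[
\rho(t_1)=2R_*t_1^\beta,\qquad h(t_1)=A_3t_1^{-N\beta},
\]
with $A_3=A_3(N,m,s)$ large. We continue $h$ and $\rho$ by \eqref{ode} with $\omega=\omega_0$. Then $u_j(t)\preceq W(t)$ for all $t\ge t_1$. Let $\mathcal M=h\rho^N\|F\|_1$. The numbers $\mathcal M(t_1)\ge1$ and $t_1\Lambda(t_1)$ depend only on $N,m,s$.

\textbf{II. Convergence of the barrier.} From \eqref{ode},
\[
\dot{\mathcal M}=-\omega_0\Lambda(\mathcal M-1),\qquad\frac d{dt}\frac1\Lambda=\frac1\beta+\big(n(N+1)+2\sigma\big)\omega_0\Theta\le\frac3\beta.
\]
Hence $\Lambda\ge\beta/(3t+Ct_1)$. With $\kappa=\omega_0/3$, it follows that
\[
0\le\Theta\le\mathcal M-1\le C(t_1/t)^{\kappa\beta}.
\]
We insert this in the equation for $1/\Lambda$. Since $\kappa\beta<1$,
\[
\Big|\frac\beta{t\Lambda}-1\Big|\le C(t_1/t)^{\kappa\beta},\qquad c\le t\Lambda\le C.
\]
Now $W(t)=U_{\mathcal M}(\cdot,\beta/\Lambda)$. So its height and radius exceed those of $U_1(t)$ at most by a factor $1+C(t_1/t)^{\kappa\beta}$. The height and radius of $U_M(t)$ are positive powers of $M$, up to constants, and $F$ is nonincreasing. Therefore
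\begin{equation}\label{final}
u_j(t)\preceq U_{M'}(t),\qquad M'=1+C(t_1/t)^{\kappa\beta},\quad t\ge t_1.
\end{equation}
As $u_j(t)$ and $U_1(t)$ have the same mass and $U_1\le U_{M'}$,
\begin{equation}\label{final2}
\limsup_j\|u_j(t)-U_1(t)\|_1=2\limsup_j\int(u_j(t)-U_1(t))_+\le2(M'-1).
\end{equation}

\textbf{III. End of the proof.} If $R=0$, we let $t_1\to0$ in \eqref{final2} and obtain Theorem \ref{T2}. If $R>0$, we take $t_1^\beta=2R$. Then \eqref{final} and \eqref{final2} give items 1 and 2 of Theorem \ref{T4}, and item 1 gives the inclusion in item 3.

Finally, let $r\le1$. By \eqref{F2}, a ball of radius $rR_1(t)$ centred in $\overline{B_{R_1(t)}}$ contains at least $cr^{N+\sigma/n}\ge cr^{N+1}$ of the mass of $U_1(t)$. If it misses $\supp u(t)$, item 2 gives $r^{N+1}\le C\epsilon$. This proves the bound on the Hausdorff distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
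Let $t_i\to\infty$ be times at which $u_j(t_i)\to u(t_i)$ in $L^1_{\rm loc}$. For each $i$ choose $j=j(i)$ so large that:
\begin{itemize}
\item the viscous solution $\tilde u_i(x,t)=t_i^{N\beta}u_j(t_i^\beta x,t_it)$ has viscosity less than $1/i$;
\item $\int_{|x|\ge t_i^{\beta/2}}u_j(0)\le\mu(\{|x|\ge t_i^{\beta/2}\})+1/i$;
\item $\|u(t_i)-U_M(t_i)\|_1\le\|u_j(t_i)-U_M(t_i)\|_1+1/i$.
\end{itemize}
The first two conditions show that $(\tilde u_i)$ is an approximating sequence for $M\delta_0$. By Theorem \ref{T2},
\[
\|u_{j(i)}(t_i)-U_M(t_i)\|_1=\|\tilde u_i(1)-U_M(1)\|_1\to0.
\]
Thus $\|u(t)-U_M(t)\|_1\to0$ as $t\to\infty$ outside a null set of times, and then without exception by weak continuity. The case $r>1$ follows by interpolation with \eqref{smoothing}.
\end{proof}

\section{Comments and open problems}\label{sec:comments}

\noindent$\bullet$ \textbf{The range $1<m<2$.} The self-similar profiles are then positive everywhere \cite{STV15}. For such a barrier, $k(x,y)$ is negative when $y$ lies far out in the direction of $x$, and our argument does not apply. The asymptotic behaviour of general solutions in this range is not settled here.

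\medskip\noindent$\bullet$ \textbf{The question of uniqueness.} Our theorems hold for all vanishing viscosity limits, whether or not these are unique. Theorem \ref{T2} also shows that $F$ does not depend on the choices made in Section \ref{sec:profile}. We make no claim about weak solutions that do not arise as such limits.

\medskip\noindent$\bullet$ \textbf{Other open problems.}

\noindent$-$ We do not expect the exponent $\kappa$ to be optimal. Comparing $U_M$ with a translate shows that the $L^1$ rate cannot be better than $t^{-\beta}$ in general.

\noindent$-$ We have no lower barrier. Theorem \ref{T4} therefore does not exclude small holes in the support, and it does not give uniform convergence.

\end{document}
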